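\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fil}{Fil}

\title{Irregular crystalline lifts from sums of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

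\begin{document}
\maketitle

\begin{abstract}
Suppose that $p$ is odd and $K/\Q_p$ is finite and unramified. Wiersema showed that a two-dimensional mod $p$ representation of $G_K$ lifts to a crystalline representation of small irregular weight exactly when it has crystalline lifts of some associated regular weights. We give a short proof of both forms of this theorem, for every odd $p$. We show that such lifts are detected by lattices in the mod $p$ $(\varphi,\Gamma)$-module, and we obtain the lattice of irregular weight by adding lattices of regular weight. The proof rests only on the equivalences of categories of Fontaine and Berger, and it treats reducible and irreducible representations together.
\end{abstract}

\tableofcontents

\section{Introduction}

The weight part of Serre's conjecture asks in which weights a modular mod $p$ Galois representation occurs. For Hilbert modular forms of regular weight, Buzzard, Diamond and Jarvis \cite{BDJ} proposed an answer in terms of crystalline lifts at the places above $p$. Gee, Liu and Savitt \cite{GLS} determined the reductions of the relevant crystalline representations. Diamond and Sasaki \cite{DS} extended the conjecture to forms of partial weight one, where the two Hodge--Tate weights at some embedding coincide. Such weights are called irregular.

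Partial Hasse invariants and partial Theta operators turn a form of irregular weight into several forms of regular weight. The following theorem is the local counterpart of this construction, together with its converse. The weights and the set of embeddings $\tilde M$ are recalled in Section \ref{sec:statement}.

\begin{theorem}[{Wiersema \cite[Theorems 4.9 and 4.10]{Wie}}]\label{thm:intro}
Let $p$ be odd and $K/\Q_p$ finite and unramified. Let $(k,0)$ be an irregular weight with $1\le k_\tau\le p$ for all $\tau$ and $k\ne(1,\dots,1)$, and assume that $(k_\tau,k_{\mathrm{Fr}^{-1}\circ\tau})$ is never $(2,1)$. For a continuous $\rho:G_K\to\GL_2(\Fpb)$, the following are equivalent:
\begin{enumerate}
\item $\rho$ has a crystalline lift of weight $(k,0)$;
\item $\rho$ has crystalline lifts of the regular weights $(k',l')$ and $(k^\Theta,l^\Theta)$;
\item $\rho$ has crystalline lifts of the regular weights $(k',l')$ and $(k^\mu,l^\mu)$, for all $\mu\in\tilde M$.
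\end{enumerate}
\end{theorem}

The quadratic case is due to Diamond and Sasaki \cite[Lemma 11.2.6]{DS}, whose argument combines Fontaine--Laffaille theory with the Wach module computations of Chang and Diamond \cite{CD}. Wiersema's proof first extends the results of \cite{GLS} on Kisin and $(\varphi,\hat G)$-modules to irregular weights. It then treats split, non-split and irreducible $\rho$ separately, by matching inertial characters and comparing spaces of extension classes. The passage from irregular to regular weights also follows from inclusions between loci in the Emerton--Gee stack \cite[Corollary 5.3]{BBH}. For $p\ge7$, Kansal, Levin and Savitt \cite[Theorem 1.7]{KLS} have recently proved a much more general result on scheme-theoretic intersections of these loci, and they note that it recovers the equivalence of (1) and (2). Their proof, in \cite[\S\S3--8]{KLS}, uses tame types and local charts on the stack.

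Our aim is a direct proof of Theorem \ref{thm:intro} which uses none of these results. It has two parts. The first is a criterion (Corollary \ref{cor:criterion}). When the gaps between the Hodge--Tate weights are at most $p$, a crystalline lift exists if and only if the $(\varphi,\Gamma)$-module of $\rho$ contains a mod $p$ Wach module whose Frobenius has the corresponding elementary divisors. Since the $(\varphi,\Gamma)$-module determines $\rho$ itself, no separate discussion of extension classes or of restriction to a subgroup of $G_K$ is needed.

The second part is linear algebra with lattices. Suppose for example that $K$ is quadratic and $k=(k_0,1)$. The lifts in (2) have Hodge--Tate weights
\[
\{k_0-2,0\},\ \{p,0\}\qquad\text{and}\qquad\{k_0-1,-1\},\ \{p,0\}.
\]
They give two lattices in the same $(\varphi,\Gamma)$-module, and the sum of these lattices has weights $\{k_0-1,0\},\ \{0,0\}$. In general we form such a sum along each string of embeddings with $k_\tau=1$.

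Several of the techniques are borrowed. Lemma \ref{lem:sen} adapts Berger's computation of the action of $\Gamma$ on a Wach module modulo $q$ \cite{Ber}. The use of an integral Sen operator to control Frobenius modulo $p$ comes from work of Bhatt, Gee and Kisin \cite{BGK} and of Gao and Liu \cite{GL}. Proposition \ref{prop:reduce} and Lemma \ref{lem:normal} are Wach module analogues of the structure theorem \cite[Theorem 4.22]{GLS}. A counterpart of the criterion for Breuil--Kisin modules, when the gaps are not all $p$, is obtained by geometric methods in \cite{BBH}. Constructing the action of $\Gamma$ by successive approximation goes back to Wach \cite{Wach} and to Berger, Li and Zhu \cite{BLZ}. Finding a point in characteristic zero by counting equations is familiar from \cite{KW}, and comparing integral models through their sum is familiar from \cite{Ray}.

\subsubsection*{Outline of paper}
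Section \ref{sec:wach} recalls Wach modules and defines Sen weights. Section \ref{sec:reductions} proves the criterion. In Section \ref{sec:statement} we describe the weights and state a result containing both equivalences in Theorem \ref{thm:intro}. We prove it in Section \ref{sec:proof}.

\subsection*{Notation}
Throughout, $p$ is odd and $K/\Q_p$ is unramified of degree $f$. We identify embeddings $K\to\Qpb$ with embeddings of the residue field in $\Fpb$. We number them $\tau_i$, for $i\in\Z/f\Z$, so that $\tau_{i+1}=\mathrm{Fr}^{-1}\circ\tau_i$. The coefficient field $E\subset\Qpb$ is finite over $\Q_p$ and contains the images of the $\tau_i$. It has ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F$. We enlarge $E$ when necessary, and always assume that $\rho$ is defined over $\F$.

The cyclotomic character has Hodge--Tate weight $1$. A \emph{type} is a family of pairs of integers $(a_i,b_i)_{i\in\Z/f\Z}$ with $a_i\ge b_i$. It is \emph{$p$-bounded} if $a_i-b_i\le p$ for all $i$. A crystalline representation has this type if its Hodge--Tate weights at $\tau_i$ are $\{a_i,b_i\}$. We write $x\sim y$ if $x$ is a unit multiple of $y$.

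\section{Wach modules and Galois representations}\label{sec:wach}

\subsection{Background on Wach modules}

The ring $\Z_p[[X]]$ carries the usual commuting actions of $\varphi$ and of $\Gamma=\Gal(K(\mu_{p^\infty})/K)=\Z_p^\times$. Thus $\varphi(1+X)=(1+X)^p$, and $a\in\Gamma$ sends $1+X$ to $(1+X)^a$. Let $\Delta$ be the torsion subgroup of $\Gamma$, let $\gamma\in\Gamma$ be the element $1+p$, and put
\[
u=\prod_{\delta\in\Delta}\delta(X),\qquad q=u-p.
\]
Then $u\sim X^{p-1}$ and $\Z_p[[X]]^\Delta=\Z_p[[u]]$. The series $q$ vanishes at $X=\zeta_p-1$ and has constant term $-p$, so $q\sim\varphi(X)/X$. In $\Z_p[[u]]$ we have
\begin{equation}\label{eq:ring}
\varphi(u)\sim uq^{p-1},\qquad \gamma(u)=u+cuq\quad\text{with }c\equiv1\bmod(p,u).
\end{equation}
The first formula follows from $\varphi(X)\sim Xq$. For the second, $\gamma(u)-u=\gamma(q)-q$ is divisible by both $u$ and $q$, and its coefficient of $u$ is $(1+p)^{p-1}-1\equiv-p\bmod p^2$. We set $w=\gamma(q)/q=1+cu$. Modulo $p$ we have
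\[
q=u,\qquad\varphi(u)=u^p,\qquad\gamma(u)\equiv u+u^2\bmod u^3.
\]

In this section $A$ is $\cO$ or $\F$, and $\varphi,\gamma$ act $A$-linearly on $A[[u]]$. Let $\fm$ be the maximal ideal of $A[[u]]$. Let $B$ be the localisation of $A[[u]]$ at the prime $(q)$, which is a discrete valuation ring.

\begin{definition}
A \emph{$\gamma$-lattice} is a free $A[[u]]$-module $L$ of rank two with a semilinear action of $\gamma$ which is trivial on $L/uL$. For $\gamma$-lattices with $L[1/q]=L'[1/q]$, compatibly with $\gamma$, we write
\[
[L:L']=(a,b),\qquad a\ge b,
\]
if $B\otimes L$ has a basis $x_1,x_2$ such that $q^ax_1,q^bx_2$ is a basis of $B\otimes L'$.
\end{definition}

If $L$ is a $\gamma$-lattice, then so is $\varphi^*L=A[[u]]\otimes_{\varphi,A[[u]]}L$.

\begin{definition}
A \emph{Wach module} over $A$ is a family $N=(N_i)_{i\in\Z/f\Z}$ of $\gamma$-lattices with $\gamma$-equivariant isomorphisms $(\varphi^*N_{i-1})[1/q]\cong N_i[1/q]$. We treat these as identifications, and write $\varphi(x)$ for $1\otimes x$. The \emph{type} of $N$ is the family of pairs $[N_i:\varphi^*N_{i-1}]$.
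\end{definition}

Choose bases $\beta_i$ of the $N_i$, written as row vectors, and put $\varphi(\beta_{i-1})=\beta_iP_i$ and $\gamma(\beta_i)=\beta_iG_i$. A Wach module then amounts to matrices $P_i\in\GL_2(A[[u]][1/q])$ and $G_i\in1+u\Mat_2(A[[u]])$ such that
\begin{equation}\label{eq:commute}
G_i=P_i\,\varphi(G_{i-1})\,\gamma(P_i)^{-1}.
\end{equation}

\subsection{The functors of Fontaine and Berger}

The following standard theorem is our only input from $p$-adic Hodge theory.

\begin{theorem}[Fontaine, Berger]\label{thm:berger}
There are contravariant functors $D$ and $N$, compatible with enlarging $E$, with the following properties.
\begin{enumerate}
\item For continuous $\rho:G_K\to\GL_2(\F)$, the object $D(\rho)$ is a family of two-dimensional $\F((u))$-vector spaces $D_i$ with semilinear actions of $\gamma$ and equivariant isomorphisms $\varphi^*D_{i-1}\cong D_i$. It determines $\rho$ up to isomorphism.
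\item The map $\tilde\rho\mapsto N(\tilde\rho)$ is a type-preserving bijection between isomorphism classes of crystalline representations $G_K\to\GL_2(\cO)$ and of Wach modules over $\cO$. Moreover $D(\tilde\rho\bmod\varpi)\cong(N(\tilde\rho)/\varpi)[1/u]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Over $\cO_K[[X]]$ these are the equivalences of \cite{Fon} and \cite[Proposition III.4.2 and Theorem III.4.4]{Ber}, applied to the dual representation. See \cite[Theorem 2.4]{Dou} for the version with coefficients. We explain the change of notation.

We pass from $X$ to $u$ by taking $\Delta$-invariants, as in \cite{Wach}. Nothing is lost: for (1) this is Galois descent, and for (2) averaging a basis over $\Delta$ gives an invariant basis. An action of $\gamma$ which is trivial modulo $u$ is unipotent on each finite quotient $N_i/\fm^nN_i$, so it extends uniquely to a continuous action of $1+p\Z_p$. We give the index $i-1$ to the component on which $\cO_K$ acts through $\tau_i$.

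Finally, by \cite[\S III]{Ber} the exponents of the elementary divisors of $\varphi$ are the Hodge--Tate weights of $\tilde\rho$. This holds embedding by embedding. Indeed, in the variable $X$, Berger identifies $D_{\mathrm{cris}}$ with $(N/XN)[1/p]$, and $\Fil^j$ with the image of $\{x:\varphi(x)\in q^jN[1/p]\}$. So at each embedding $\dim\Fil^j$ is at most the number of exponents that are $\ge j$, and the sum of these inequalities is an equality.
\end{proof}

A \emph{Wach lattice} in $D(\rho)$ is a family $L$ of $\gamma$-lattices $L_i\subset D_i$. Any such family is a Wach module over $\F$ with $L[1/u]=D(\rho)$, so its members can be changed independently of one another. The sum of two $\gamma$-lattices in $D_i$ is a $\gamma$-lattice, and so is the product of a $\gamma$-lattice with a power of $u$.

\subsection{Sen weights}

Put $\nabla=(1-\gamma)/u$. For a scalar $z$ and a vector $x$ we have $\nabla(zx)=\gamma(z)\nabla(x)+\nabla(z)x$, and $q$ divides $\nabla(z)$ by \eqref{eq:ring}. Hence $\nabla$ acts linearly on $L/qL$ for any $\gamma$-lattice $L$.

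\begin{definition}
The \emph{Sen weights} of $L$ are the two eigenvalues in $\Fpb$ of $\nabla$ on $L/\fm L$.
\end{definition}

\begin{lemma}\label{lem:sen}
Let $L,L'$ be $\gamma$-lattices with $[L:L']=(a,b)$.
\begin{enumerate}
\item The Sen weights $\lambda_1,\lambda_2$ of $L$ can be ordered so that those of $L'$ are $\lambda_1-a$ and $\lambda_2-b$.
\item If $L'=\varphi^*L''$ for a $\gamma$-lattice $L''$, then $\nabla=0$ on $L'/\fm L'$, and the Sen weights of $L$ are $a$ and $b$ modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H,H'\in\Mat_2(B)$ be the matrices of $\nabla$ in bases $x_1,x_2$ and $q^ax_1,q^bx_2$ as above. Put $\sigma_n(z)=w^nz+(1-w^n)/u$. The product rule for $\nabla$ gives
\[
H'=\begin{pmatrix}\sigma_a(H_{11})&q^{b-a}w^bH_{12}\\ q^{a-b}w^aH_{21}&\sigma_b(H_{22})\end{pmatrix}.
\]
If $a=b$, then $H'=\sigma_a(H)$. If $a>b$, then $q$ divides $H_{12}$ and $H'_{21}$, so both matrices are triangular modulo $q$. In either case, the eigenvalues on $L'/qL'$ are obtained from those on $L/qL$ by applying $\sigma_a$ and $\sigma_b$ modulo $q$. These eigenvalues are integral over $A$ and reduce to the Sen weights. Since $\sigma_n$ reduces to $z\mapsto z-n$ modulo $\fm$, this proves (1).

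In (2), the matrix of $\gamma$ on $L'$ can be taken to be $1$ modulo $\varphi(u)\sim uq^{p-1}$. So $\nabla=0$ on $L'/\fm L'$, and we apply (1).
\end{proof}

\section{Reductions and lifts of Wach modules}\label{sec:reductions}

In this section we fix a $p$-bounded type $(a_i,b_i)$. We show that the Wach modules over $\F$ of this type are exactly the reductions of those over $\cO$, if $E$ is allowed to grow.

\subsection{The type of a reduction}

\begin{proposition}\label{prop:reduce}
If a Wach module $N$ over $\cO$ has type $(a_i,b_i)$, then so does $N/\varpi$.
\end{proposition}

\begin{proof}
The matrix $q^{-b_i}P_i$ has entries in $\cO[[u]]$, and $\det P_i\sim q^{a_i+b_i}$. So the type of $N/\varpi$ at $i$ is $(a_i-m,b_i+m)$ for some $m$ with $0\le m\le a_i-b_i-m$. By definition $N_i$ and $N_i/\varpi$ have the same Sen weights. Lemma \ref{lem:sen}(2) therefore shows that $b_i+m$ is congruent to $b_i$ or $a_i$ modulo $p$. If $m>0$ this is impossible, since then $0<m\le a_i-b_i-m<p$.
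\end{proof}

\subsection{The shape of Frobenius}

The action of $\gamma$ on a pulled-back basis of $\varphi^*L$ is trivial modulo $uq^{p-1}$. To allow gaps equal to $p$ we need one more power of $q$, which we gain by a change of basis. Both $\varphi(u)$ and $\gamma(q^{p-1})-q^{p-1}=(w^{p-1}-1)q^{p-1}$ are unit multiples of $uq^{p-1}$. As $\Z_p[[u]]/(q)=\Z_p$, there is $v\in\Z_p^\times\cdot q^{p-1}$ such that
\[
\eta:=\varphi(u)+v-\gamma(v)\in uq^p\Z_p[[u]].
\]

Now let $A$ be any complete Noetherian local $\cO$-algebra. Then $q$ is not a zero divisor in $A[[u]]=A[[q]]$. Consider a matrix
\begin{equation}\label{eq:G}
G=1+uT+u^2Y,\qquad T\in\Mat_2(A),\quad Y\in\Mat_2(A[[u]]),
\end{equation}
and put $U_T=1+vT\in\GL_2(A[[u]])$. Multiplying out gives
\begin{equation}\label{eq:C}
\begin{gathered}
U_T\,\varphi(G)\,\gamma(U_T)^{-1}=1+C,\\
C=\bigl(\eta T+v\varphi(u)T^2+\varphi(u)^2U_T\varphi(Y)\bigr)\gamma(U_T)^{-1}.
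\end{gathered}
\end{equation}
Since $2p-2\ge p+1$, the three terms in the bracket are divisible by
\begin{equation}\label{eq:div}
uq^p,\qquad uq^{p+1},\qquad u^2q^{p+1}
\end{equation}
respectively. Write $\Lambda_i=\diag(q^{a_i},q^{b_i})$.

\begin{lemma}\label{lem:normal}
A Wach module $L$ over $\F$ of type $(a_i,b_i)$ has bases in which the matrices of $\gamma$ and $\varphi$ satisfy
\[
\ol G_i\equiv1+u\ol T_i\bmod u^2,\qquad \ol P_i=\ol W_i\Lambda_iU_{\ol T_{i-1}},
\]
with $\ol T_i\in\Mat_2(\F)$ and $\ol W_i\in\GL_2(\F[[u]])$.
\end{lemma}

\begin{proof}
Fix $i$, and put $r=a_i-b_i$ and $L^*=\varphi^*L_{i-1}$. By the definition of the type,
\[
u^{a_i}L_i=\F[[u]]g+u^rL^*\qquad\text{for some }g\in L^*\setminus uL^*.
\]
Choose $\beta_{i-1}$ so that $\varphi$ sends its first vector to $g$ modulo $uL^*$. This choice does not involve the other bases, and it determines $\ol T_{i-1}$. By \eqref{eq:C} and \eqref{eq:div}, $\gamma$ fixes the basis $(y_1,y_2)=\varphi(\beta_{i-1})U_{\ol T_{i-1}}^{-1}$ of $L^*$ modulo $u^{p+1}L^*$. After scaling $g$ by a unit we have $g=y_1+zy_2$ with $z\in u\F[[u]]$, and so
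\[
\gamma(g)-g\equiv(\gamma(z)-z)y_2\bmod u^{p+1}L^*.
\]
As $u^{a_i}L_i$ is a $\gamma$-lattice, the left side lies in $u\F[[u]]g+u^{r+1}L^*$. Since $g,y_2$ is a basis of $L^*$ and $r\le p$, it follows that $u^{r+1}$ divides $\gamma(z)-z$.

If $z$ had valuation $j$ with $0<j<r$, then $p\nmid j$, and $\gamma(z)-z$ would have valuation $j+1\le r$. So $u^r$ divides $z$. Hence $y_1,u^ry_2$ is a basis of $u^{a_i}L_i$, and $(y_1,y_2)\Lambda_i^{-1}$ is a basis of $L_i$. Writing it as $\beta_i\ol W_i$ gives the result.
\end{proof}

\subsection{Lifting}

\begin{proposition}\label{prop:lift}
After enlarging $E$, a Wach module $L$ over $\F$ of type $(a_i,b_i)$ is the reduction of a Wach module over $\cO$ of the same type.
\end{proposition}

\begin{proof}
Take bases as in Lemma \ref{lem:normal}, and lift each $\ol W_i$ to $W_i\in\GL_2(\cO[[u]])$. We shall solve \eqref{eq:commute} with Frobenius matrices of the same shape, first modulo $u^2$ and then exactly. For $A$ and $G$ as in \eqref{eq:G}, put
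\begin{align*}
\Psi_i(G)&=(W_i\Lambda_iU_T)\,\varphi(G)\,\gamma(W_i\Lambda_iU_T)^{-1}\\
&=W_i\,(1+\Lambda_iC\Lambda_i^{-1})\diag(w^{-a_i},w^{-b_i})\,\gamma(W_i)^{-1}.
\end{align*}
Conjugation by $\Lambda_i$ divides the lower left entry of $C$ by at most $q^p$, and multiplies the other entries by non-negative powers of $q$. So \eqref{eq:C} and \eqref{eq:div} give the following facts.
\begin{enumerate}
\item[(a)] $\Psi_i(G)\in1+uF_i(T)+u^2\Mat_2(A[[u]])$, for a matrix $F_i(T)\in\Mat_2(A)$ which does not depend on $Y$. The map $F_i$ is functorial in $A$.
\item[(b)] If $\varpi A=0$, then $F_i(T)$ depends only on the lower left entry of $T$. Indeed, in this case $C\equiv\eta T\bmod u^{p+2}$ and $u^{p+1}$ divides $\eta$.
\item[(c)] If $A=\cO$, changing $Y$ by an element of $\fm^n\Mat_2(\cO[[u]])$ changes $\Psi_i(G)$ by an element of $u^2q\,\fm^n\Mat_2(\cO[[u]])$.
\end{enumerate}
Equation \eqref{eq:commute} for $L$ says that $\Psi_i(\ol G_{i-1})=\ol G_i$. In particular $F_i(\ol T_{i-1})=\ol T_i$.

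\medskip\noindent\emph{Solving modulo $u^2$.}
Let $A=\cO[[t_{11},t_{12},t_{21},t_{22},s]]$ and $Z=\diag(1,1+s)$. Let $T_0$ be the sum of $(t_{jm})$ and a lift of $\ol T_0$ to $\Mat_2(\cO)$, and define $T_i=F_i(T_{i-1})$ for $i=1,\dots,f$. Let $\fa\subset A$ be the ideal generated by the four entries of
\[
T_0-ZT_fZ^{-1}.
\]
These lie in the maximal ideal, so $\dim A/\fa\ge6-4=2$.

By (b), the entries of $T_f$ modulo $\varpi$ lie in $\F[[t_{21}]]$. Thus, modulo $\varpi$, three of the generators of $\fa$ express $t_{11},t_{12},t_{22}$ in terms of $t_{21}$ and $s$. The fourth has the form
\[
\alpha+t_{21}-(1+s)\,y,\qquad\alpha\in\F,\quad y\in\F[[t_{21}]],
\]
which is non-zero whether or not $y=0$. Hence $\dim A/(\fa,\varpi)=1$, and $p$ is not nilpotent in $A/\fa$. A maximal ideal of $(A/\fa)[1/p]$ has residue field finite over $E$. After enlarging $E$, it therefore gives a local homomorphism $A/\fa\to\cO$.

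Specialise $Z$ and the $T_i$ along this homomorphism. Replace $W_f=W_0$ by $ZW_f$, which is another lift of $\ol W_f$. This replaces $F_f$ by $ZF_fZ^{-1}$. The matrices $T_0,\dots,T_{f-1}\in\Mat_2(\cO)$ now lift the $\ol T_i$ and satisfy $F_i(T_{i-1})=T_i$ for all $i\in\Z/f\Z$.

\medskip\noindent\emph{Solving exactly.}
Consider the families $(G_i)$ in which $G_i=1+uT_i+u^2Y_i$ is a lift of $\ol G_i$. They form a non-empty set, which is complete for the $\fm$-adic metric on the $Y_i$. The map $(G_i)\mapsto(\Psi_i(G_{i-1}))$ preserves this set by (a), and is a contraction by (c). Its fixed point satisfies \eqref{eq:commute} with $P_i=W_i\Lambda_iU_{T_{i-1}}$. These matrices define a Wach module of type $(a_i,b_i)$ lifting $L$.
\end{proof}

\begin{corollary}\label{cor:criterion}
A representation $\rho$ has a crystalline lift of a given $p$-bounded type if and only if, after enlarging $E$, there is a Wach lattice of that type in $D(\rho)$.
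\end{corollary}

\begin{proof}
If $\tilde\rho$ is such a lift, then $N(\tilde\rho)/\varpi$ is such a lattice, by Theorem \ref{thm:berger} and Proposition \ref{prop:reduce}. Conversely, by Proposition \ref{prop:lift} and Theorem \ref{thm:berger}, such a lattice has the form $N(\tilde\rho)/\varpi$ with $\tilde\rho$ crystalline of the given type. Then $D(\tilde\rho\bmod\varpi)\cong D(\rho)$, so $\tilde\rho$ lifts $\rho$.
\end{proof}

\section{Statement of the main result}\label{sec:statement}

As in \cite{DS,Wie}, the \emph{weight} $(k,l)$, where $k_i\ge1$ and $l_i$ are integers, stands for the type $(k_i+l_i-1,l_i)$. It is \emph{irregular} if some $k_i$ equals $1$, and \emph{regular} otherwise. From now on we fix an irregular weight $(k,0)$ such that
\begin{equation}\label{eq:hyp}
k\ne(1,\dots,1),\qquad 1\le k_i\le p\ \text{ and }\ (k_i,k_{i+1})\ne(2,1)\ \text{ for all }i.
\end{equation}

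\subsection{The regular weights}

Under \eqref{eq:hyp}, the sets $M$ and $\tilde M$ of \cite[\S4.1]{Wie} are
\[
M=\{i:k_{i+1}=1\},\qquad\tilde M=\{i\in M:k_i\ne1\},
\]
and $3\le k_\mu\le p$ for $\mu\in\tilde M$. Let $e_i$ be the standard basis of $\Z^{\Z/f\Z}$, and put $h_i=pe_{i+1}-e_i$ and $\theta_i=pe_{i+1}+e_i$.

\begin{definition}
For $I\subset\tilde M$, set
\[
k^I=k+\sum_{i\in I}\theta_i+\sum_{i\in M\setminus I}h_i,\qquad l^I=-\sum_{i\in I}e_i.
\]
The weights $(k',l')$, $(k^\mu,l^\mu)$ and $(k^\Theta,l^\Theta)$ are the cases $I=\emptyset$, $I=\{\mu\}$ and $I=\tilde M$.
\end{definition}

The \emph{string} of $\mu\in\tilde M$ is $\mu,\mu+1,\dots,\mu+n$, where $n\ge1$ is maximal with $k_{\mu+1}=\dots=k_{\mu+n}=1$. The strings are disjoint, and together they contain every $i$ with $k_i=1$. The set $M$ is obtained from their union by removing the last index of each string. Note also that $\mu-1\notin M$.

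Outside the strings, all of our weights have type $(k_i-1,0)$. On the string of $\mu$ the types are
\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
&i=\mu&\mu<i<\mu+n&i=\mu+n\\\hline
(k,0)&(k_\mu-1,0)&(0,0)&(0,0)\\
(k^I,l^I),\ \mu\notin I&(k_\mu-2,0)&(p-1,0)&(p,0)\\
(k^I,l^I),\ \mu\in I&(k_\mu-1,-1)&(p-1,0)&(p,0)
\end{array}
\end{equation}
In particular they are all $p$-bounded, and each $(k^I,l^I)$ is regular.

\subsection{The statement}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, and let $\rho:G_K\to\GL_2(\Fpb)$ be continuous.
\begin{enumerate}
\item If $\rho$ has a crystalline lift of weight $(k,0)$, then it has one of weight $(k^I,l^I)$ for every $I\subset\tilde M$.
\item Suppose that $\rho$ has a crystalline lift of weight $(k',l')$, and that each $\mu\in\tilde M$ lies in some $I$ for which $\rho$ has a crystalline lift of weight $(k^I,l^I)$. Then $\rho$ has a crystalline lift of weight $(k,0)$.
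\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro} follows on taking $I=\tilde M$ or $I=\{\mu\}$ in (2).

\section{Changing the weight}\label{sec:proof}

By Corollary \ref{cor:criterion}, it remains to study Wach lattices in $D(\rho)$. We write $\langle x,y\rangle$ for the $\F[[u]]$-span of $x$ and $y$.

\subsection{Obtaining regular lattices}

\begin{proposition}\label{prop:forward}
If $D(\rho)$ contains a Wach lattice $L$ of weight $(k,0)$, then it contains one of weight $(k^I,l^I)$ for every $I\subset\tilde M$.
\end{proposition}

\begin{proof}
Consider a string $\mu,\dots,\mu+n$, and put $r=k_\mu-1$. Choose $x,y$ with
\[
L_\mu=\langle x,y\rangle,\qquad\varphi^*L_{\mu-1}=\langle u^rx,y\rangle.
\]
By Lemma \ref{lem:sen}(2), the operator $\nabla$ on $L_\mu/uL_\mu$ kills $y$, and its other eigenvalue is $r\not\equiv0\bmod p$. Adding a multiple of $y$ to $x$, we may assume that $x$ is also an eigenvector.

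Put $x_j=\varphi^j(x)$ and $y_j=\varphi^j(y)$. For $0<j\le n$ we have $L_{\mu+j}=\varphi^*L_{\mu+j-1}=\langle x_j,y_j\rangle$. The matrix of $\gamma$ in the basis $x_j,y_j$ is diagonal modulo $u^2$, for $j=0$ and hence for all $j$. Therefore
\[
\langle ux_j,y_j\rangle\qquad\text{and}\qquad\langle x_j,uy_j\rangle
\]
are $\gamma$-lattices. For $0\le j<n$, replace $L_{\mu+j}$ by the first of these if $\mu\notin I$, and by the second if $\mu\in I$.

The type at $\mu$ becomes $(r-1,0)$ or $(r,-1)$ respectively. Since $\varphi(u)=u^p$, the type becomes $(p-1,0)$ for $\mu<i<\mu+n$, and $(p,0)$ at $\mu+n$. It is unchanged elsewhere. Doing this for every string gives the types in \eqref{eq:table}.
\end{proof}

\subsection{Obtaining irregular lattices}

Let $L'$ and $L''$ be Wach lattices in $D(\rho)$ of weights $(k',l')$ and $(k^I,l^I)$. Write $(a'_i,0)$ and $(a''_i,b''_i)$ for their types. By \eqref{eq:table}, for all $i$ we have
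\[
a'_i=a''_i+b''_i,\qquad a'_i-b''_i\le p.
\]

\begin{lemma}\label{lem:close}
For all $i$ we have $[L'_i:L''_i]=(d_i,-d_i)$ with $d_i\in\{0,1\}$.
\end{lemma}

\begin{proof}
Applying $\varphi^*$ to two lattices multiplies their relative position by $p$. Let $\delta_i$ be the sum of the entries of $[L'_i:L''_i]$. Comparing determinants gives $a'_i+p\delta_{i-1}=\delta_i+a''_i+b''_i$. So $\delta_i=p\delta_{i-1}$ for all $i\in\Z/f\Z$, which forces $\delta_i=0$.

Thus $[L'_i:L''_i]=(d_i,-d_i)$, where $d_i\ge0$ is the least integer with $u^{d_i}L''_i\subset L'_i$. The inclusions
\[
u^{a'_i+d_i-b''_i}\varphi^*L''_{i-1}\subset u^{a'_i+d_i}L''_i\subset u^{a'_i}L'_i\subset\varphi^*L'_{i-1}
\]
show that $pd_{i-1}\le d_i+p$. Hence $\max_id_i\le p/(p-1)<2$.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $\mu\in I$, and put $L_i=L'_i+L''_i$ for $i$ in the string $\mu,\dots,\mu+n$. Then:
\begin{enumerate}
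\item $L_{\mu+n}=L'_{\mu+n}$;
\item $\varphi^*L_{i-1}=L_i$ for $\mu<i\le\mu+n$;
\item $[L_\mu:\varphi^*L'_{\mu-1}]=(k_\mu-1,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $L_i$ is a $\gamma$-lattice containing both $L'_i$ and $L''_i$ with colength $d_i$. By Lemma \ref{lem:sen}(2), the Sen weights of $L'_i$ and $L''_i$ are the entries of \eqref{eq:table} modulo $p$.

(1) Both $L'_{\mu+n}$ and $L''_{\mu+n}$ have Sen weights $\{0,0\}$. Lemma \ref{lem:sen}(1) rules out $d_{\mu+n}=1$, so $d_{\mu+n}=0$.

(2) Zero is a Sen weight of $L'_\mu$ but not of $L''_\mu$, so $d_\mu=1$. Let $\mu<i\le\mu+n$, and suppose inductively that $d_{i-1}=1$. We have $\varphi^*L'_{i-1}\subset L'_i$ and $\varphi^*L''_{i-1}\subset L''_i$, so $\varphi^*L_{i-1}\subset L_i$. The lattice $\varphi^*L'_{i-1}$ has colength $p$ in $\varphi^*L_{i-1}$ and colength $d_i+a'_i$ in $L_i$. Hence
\[
0\le\operatorname{length}(L_i/\varphi^*L_{i-1})=d_i+a'_i-p.
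\]
If $i<\mu+n$, then $a'_i=p-1$, so $d_i=1$ and the length is zero. If $i=\mu+n$, then $a'_i=p$ and $d_i=0$, so the length is again zero.

(3) The module $L_\mu/\varphi^*L'_{\mu-1}$ has length $k_\mu-1$. It contains the cyclic submodule $L'_\mu/\varphi^*L'_{\mu-1}$, of length $k_\mu-2$. So the relative position is $(k_\mu-1,0)$ or $(k_\mu-2,1)$.

In the second case $L_\mu$ has Sen weights $\{k_\mu-2,1\}$, by Lemma \ref{lem:sen}(2). As $[L_\mu:L''_\mu]=(1,0)$, Lemma \ref{lem:sen}(1) shows that $L_\mu$ and $L''_\mu$ have a Sen weight in common. But those of $L''_\mu$ are $\{k_\mu-1,-1\}$. The two sets are disjoint modulo $p$, because $p$ is odd and $k_\mu\not\equiv1,2\bmod p$. So the first case holds.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Corollary \ref{cor:criterion} and Proposition \ref{prop:forward}.

For (2), take $E$ large enough for all of the given lifts. Corollary \ref{cor:criterion} provides a Wach lattice $L'$ of weight $(k',l')$, which we fix. For each $\mu\in\tilde M$ it also provides a Wach lattice $L''$ of weight $(k^I,l^I)$ with $\mu\in I$. We use this lattice to define $L_i=L'_i+L''_i$ on the string of $\mu$. Outside the strings we put $L_i=L'_i$.

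By Proposition \ref{prop:sum}(1), $L_i=L'_i$ for every $i\notin M$. This applies to $i=\mu-1$, so parts (2) and (3) of that proposition show that $L$ has type $(k_i-1,0)$ along every string. If $i$ lies in no string, then neither $i-1$ nor $i$ is in $M$. The type of $L$ at $i$ is then that of $L'$, namely $(k_i-1,0)$. Thus $L$ is a Wach lattice of weight $(k,0)$, and Corollary \ref{cor:criterion} gives the required lift.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBH} R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin, D.~Savitt and H.~Wiersema. Irregular loci in the Emerton--Gee stack for $\GL_2$. \emph{J. Reine Angew. Math.} 814 (2024), 9--46.

\bibitem{Ber} L.~Berger. Limites de repr\'esentations cristallines. \emph{Compos. Math.} 140 (2004), 1473--1498.

\bibitem{BLZ} L.~Berger, H.~Li and H.~J.~Zhu. Construction of some families of 2-dimensional crystalline representations. \emph{Math. Ann.} 329 (2004), 365--377.

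\bibitem{BGK} B.~Bhatt, T.~Gee and M.~Kisin. Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance. arXiv:2607.08660, 2026.

\bibitem{BDJ} K.~Buzzard, F.~Diamond and F.~Jarvis. On Serre's conjecture for mod $\ell$ Galois representations over totally real fields. \emph{Duke Math. J.} 155 (2010), 105--161.

\bibitem{CD} S.~Chang and F.~Diamond. Extensions of rank one $(\varphi,\Gamma)$-modules and crystalline representations. \emph{Compos. Math.} 147 (2011), 375--427.

\bibitem{DS} F.~Diamond and S.~Sasaki. A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$. \emph{J. Eur. Math. Soc.} 25 (2023), 3453--3536.

\bibitem{Dou} G.~Dousmanis. On reductions of families of crystalline Galois representations. \emph{Doc. Math.} 15 (2010), 873--938.

\bibitem{Fon} J.-M.~Fontaine. Repr\'esentations $p$-adiques des corps locaux I. In \emph{The Grothendieck Festschrift, Vol.~II}, Birkh\"auser, 1990, 249--309.

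\bibitem{GL} H.~Gao and T.~Liu. Integral filtered Sen theory and applications. arXiv:2411.11084, 2024.

\bibitem{GLS} T.~Gee, T.~Liu and D.~Savitt. The Buzzard--Diamond--Jarvis conjecture for unitary groups. \emph{J. Amer. Math. Soc.} 27 (2014), 389--435.

\bibitem{KLS} K.~Kansal, B.~Levin and D.~Savitt. Towards mod $p$ local-global compatibility for partial weight one Hilbert modular forms. arXiv:2612.24728, 2026.

\bibitem{KW} C.~Khare and J.-P.~Wintenberger. On Serre's conjecture for 2-dimensional mod $p$ representations of $\Gal(\overline{\Q}/\Q)$. \emph{Ann. of Math.} 169 (2009), 229--253.

\bibitem{Ray} M.~Raynaud. Sch\'emas en groupes de type $(p,\dots,p)$. \emph{Bull. Soc. Math. France} 102 (1974), 241--280.

\bibitem{Wach} N.~Wach. Repr\'esentations cristallines de torsion. \emph{Compos. Math.} 108 (1997), 185--240.

\bibitem{Wie} H.~Wiersema. Crystalline liftability of irregular weights. arXiv preprint, June 2025.

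\end{thebibliography}

\end{document}
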